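# Linear liftings and large Luzin sets

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show in ZFC that if there is a Luzin set of cardinality $\aleph_6$, then the space of bounded Borel functions on $[0,1]$ has no linear lifting for Lebesgue measure. The consistency theorem of Burke and Shelah therefore follows by adding Cohen reals.

Mathematics Subject Classification: Primary 28A51; Secondary 03E35.

## §1 Introduction

Lebesgue measure has a Borel lifting under CH **[NS 35]**, and it still has one after $\aleph_2$ Cohen reals are added to a model of CH **[CFZ 94]**. Shelah **[S 83]** constructed a model in which it has none, and Burke and Shelah **[BS 92]** extended this to linear liftings. Their proof, the only earlier one we know of, is an oracle-cc iteration over $L$. Each iterand is built in $\omega_1$ steps, using random and Mathias reals over countable models.

Here we deduce their conclusion from the existence of a large Luzin set. The only forcing involved is the standard fact that Cohen reals form such a set. A linear lifting attaches a finitely additive probability measure to each point. Using Baire category and counting, we find a point whose measure vanishes on five sets that cover the space. The continuum is at least $\aleph_6$ in our models and can be arbitrarily large, whereas it is $\aleph_2$ in the model of **[BS 92]**.

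From **[S 83]** and **[BS 92]** we keep the idea of evaluating the lifting at a point where it is correct on rational intervals, and testing it on unions of shrinking annuli around that point. The counting principle (fact 2.6) is Kuratowski's **[K 51]** and extends work of Sierpiński. Balcerzak and Głąb **[BG 19]** used a two-dimensional count of this kind, on horizontal and vertical lines, to rule out Borel liftings modulo countable sets when CH fails.

Beyond the basics of Cohen forcing and the Baire category theorem, we quote three textbook facts (see **[Ke 95]**). Borel sets have the Baire property; every uncountable Borel set of reals contains a copy of $2^\omega$; and every nonempty zero-dimensional compact metric space without isolated points is homeomorphic to $2^\omega$.

**1.1 Definitions**

1. For a probability space $(Y,\mathcal B,\nu)$, complete or not, $L^\infty(Y,\mathcal B,\nu)$ is the space of bounded $\mathcal B$-measurable real functions on $Y$. Functions that agree a.e. are not identified.

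2. A *linear lifting* is a linear map $\rho$ of this space into itself such that $\rho(1)=1$ and, for all $f$ and $g$:
   - $\rho(f)=f$ a.e.;
   - if $f=g$ a.e., then $\rho(f)=\rho(g)$ everywhere;
   - if $f\ge0$ a.e., then $\rho(f)\ge0$ everywhere.

   We abbreviate $\rho(\chi_E)$ to $\rho(E)$.

3. $\Sigma$ is the Borel $\sigma$-algebra of $[0,1]$, and $\mu$ is Lebesgue measure on $\Sigma$.

4. A *Luzin set* is an uncountable subset of $2^\omega$, or of a space homeomorphic to it, that has countable intersection with every meager set.

**1.2 Theorem** *It is consistent with ZFC that $L^\infty([0,1],\Sigma,\mu)$ has no linear lifting. In fact it has none whenever there is a Luzin set of cardinality $\aleph_6$, and such a set exists after $\kappa\ge\aleph_6$ Cohen reals are added to any model of ZFC.*

The passage to other spaces is the one given in **[BS 92]**.

**1.3 Corollary** *Assume there is a Luzin set of cardinality $\aleph_6$. Let $(Y,\mathcal B,\nu)$ be a probability space, and let $\varphi\colon Y\to[0,1]$ be measurable and inverse-measure-preserving. Let $\langle\nu_z:z\in[0,1]\rangle$ be probability measures on $\mathcal B$ such that, for each $g\in L^\infty(Y,\mathcal B,\nu)$, the function $Tg(z)=\int g\,d\nu_z$ is Borel and $(Tg)\circ\varphi=E(g\mid\varphi^{-1}(\Sigma))$ a.e. Then $L^\infty(Y,\mathcal B,\nu)$ admits no linear lifting.*

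[Proof: Given such a lifting $\rho$, put $\bar\rho(f)=T\rho(f\circ\varphi)$. This map is linear and positive, fixes $1$, and depends only on the a.e. class of $f$. Also $\bar\rho(f)\circ\varphi=f\circ\varphi$ a.e., so $\bar\rho(f)=f$ a.e. This contradicts theorem 1.2.]

As noted in **[BS 92]**, the corollary applies to the usual Radon measures on the Borel sets of $[0,1]^A$ and $\{0,1\}^A$, for every infinite $A$.

**1.4 Problem** Does a Luzin set of cardinality $\aleph_3$ suffice in theorem 1.2? By **[CFZ 94]**, one of cardinality $\aleph_2$ does not.

## §2 Proof of theorem 1.2

Adding Cohen reals $\langle g_\alpha:\alpha<\kappa\rangle$ preserves cardinals. By the ccc, each meager set in the extension lies in a meager $F_\sigma$ set coded in $V[\langle g_\alpha:\alpha\in J\rangle]$, for some countable $J\in V$. Each $g_\alpha$ with $\alpha\notin J$ is Cohen over this model, so it avoids the set. Hence the $g_\alpha$ form a Luzin set, and so do any $\aleph_6$ of them.

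From now on we work in ZFC and assume that a Luzin set of cardinality $\aleph_6$ exists. Let
$$X=\prod_{n<\omega}\mathbb Z_{n+1},$$
where $\mathbb Z_{n+1}=\{0,\dots,n\}$ with addition mod $n+1$. The spaces $X$, $X^2$ and $X\times2^\omega$ are homeomorphic to $2^\omega$.

**2.1 Main Lemma** *There is no family $\langle m_w:w\in X^2\rangle$ of finitely additive probability measures on the Borel subsets of $X^2$ such that*

(a) *$w\mapsto m_w(W)$ is a Borel function for every open set $W$;*

(b) *$m_w(W)=1$ whenever $W$ is open and $w\in W$;*

(c) *$m_w(\{w\})=0$ for all but countably many $w$.*

To see that this gives the theorem, suppose that $\rho$ is a linear lifting for $L^\infty([0,1],\Sigma,\mu)$. Consider the points $w$ such that $\rho(I)(w)=\chi_I(w)$ for all $I=(a,b)\cap[0,1]$ with $a,b$ rational. They form a Borel set of measure one, which contains a copy $K$ of $2^\omega$. Identify $K$ with $X^2$ by a homeomorphism.

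For $z\in[0,1]$, let $\pi(z)$ be the point of $K$ nearest to $z$, taking the smaller one in case of a tie. The map $\pi$ is nondecreasing, hence Borel. For $w\in K$ and Borel $B\subseteq K$, put
$$m_w(B)=\rho(\pi^{-1}(B))(w).$$
Each $m_w$ is a finitely additive probability measure, and (a) holds because $\rho$ takes Borel values.

For (b), note that $|\pi(z)-w|\le2|z-w|$. So $\pi^{-1}(W)$ contains an interval $I$ as above with $w\in I$, and $m_w(W)\ge\rho(I)(w)=1$.

For (c), the sets $\pi^{-1}(\{w\})$ are pairwise disjoint, so all but countably many of them are null. Thus $\rho$ yields a family that the main lemma forbids.

**2.2 Proof of the main lemma**

Suppose that $\langle m_w:w\in X^2\rangle$ satisfies (a)–(c). For distinct $x,x'\in X$, let $\delta(x,x')$ be the largest $n$ such that $x(i)=x'(i)$ for all $i\le n$. This exists because all members of $X$ agree at $0$. For $u,v,x,y\in X$, define open subsets of $X^2$ by
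$$
\begin{aligned}
U(u,y)&=\{(x',y'):\ y'\ne y\text{ and }x'(n)=u(n)\text{ for }n=\delta(y,y')\},\\
V(v,x)&=\{(x',y'):\ x'\ne x\text{ and }y'(n)=v(n)\text{ for }n=\delta(x,x')\}.
\end{aligned}
$$

**2.3 Main Claim** *There are $x,y,u_0,u_1,v_0,v_1\in X$ such that*

(A) *$x(n)\in\{u_0(n),u_1(n)\}$ and $y(n)\in\{v_0(n),v_1(n)\}$ for every $n$;*

(B) *$m_{(x,y)}$ vanishes on each of the five sets*
$$\{(x,y)\},\quad U(u_0,y),\quad U(u_1,y),\quad V(v_0,x),\quad V(v_1,x).$$

Condition (A) implies that these five sets cover $X^2$. Indeed, given $(x',y')\neq(x,y)$, let $n$ be largest such that $x'(i)=x(i)$ and $y'(i)=y(i)$ for all $i\le n$. If $y'(n+1)\ne y(n+1)$, then $n=\delta(y,y')$ and $x'(n)=x(n)\in\{u_0(n),u_1(n)\}$. So $(x',y')\in U(u_0,y)\cup U(u_1,y)$. Otherwise $x'(n+1)\ne x(n+1)$, and in the same way $(x',y')\in V(v_0,x)\cup V(v_1,x)$.

Now (B) gives $m_{(x,y)}(X^2)=0$, a contradiction. It remains only to prove the claim.

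**2.4 Proof of main claim 2.3**

Put
$$
\begin{aligned}
M(u,y)&=\{x\in X: m_{(x,y)}(U(u,y))>0\},\\
N(v,x)&=\{y\in X: m_{(x,y)}(V(v,x))>0\}.
\end{aligned}
$$
We shall make the four relevant sets of this form meager, and make $x$ and $y$ avoid them.

For $t\in[0,1]$, define $r_t\in X$ by $r_t(n)=\lfloor tn\rfloor$. If $s\neq t$, then $r_s(n)\ne r_t(n)$ for all large $n$.

**2.5 Claim** *For any $c,y\in X$, the set $M(c+r_t,y)$ is meager for all but countably many $t\in[0,1]$. The same holds with $N$ in place of $M$.*

**Proof of claim** By symmetry we treat only $M$. The function
$$h_t(x)=m_{(x,y)}(U(c+r_t,y))$$
is Borel by (a). If $\{h_t>0\}$ is not meager, the Baire property gives an integer $k\geq1$ and a nonempty basic open set $O\subseteq X$ such that $\{h_t>1/k\}$ is comeager in $O$.

Suppose this happens for uncountably many $t$. There are only countably many pairs $(k,O)$, so some pair serves $k$ distinct numbers $t_1,\dots,t_k$. By the Baire category theorem, there is $x\in O$ with $h_{t_j}(x)>1/k$ for every $j$.

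Choose $\ell$ such that $r_{t_1}(n),\dots,r_{t_k}(n)$ are distinct whenever $n\ge\ell$, and let
$$W=\{(x',y'): y'(i)=y(i)\text{ for all }i\le\ell\}.$$
If $(x',y')\in W$ and $y'\ne y$, then $\delta(y,y')\ge\ell$. Hence the $k$ sets $W\cap U(c+r_{t_j},y)$ are pairwise disjoint. But $m_{(x,y)}(W)=1$ by (b), so each of them has $m_{(x,y)}$-measure greater than $1/k$. This is impossible. ∎

**2.6 Fact** (**[K 51]**) *Let $Z_1,\dots,Z_6$ have cardinality at least $\aleph_6$, and let $E_1,\dots,E_6\subseteq Z_1\times\dots\times Z_6$. Suppose that, for each $i$, whenever all coordinates but the $i$-th are fixed, only countably many values of the $i$-th give a point of $E_i$. Then some point of the product lies in no $E_i$.*

**Proof** Shrink the sets so that $|Z_i|=\aleph_i$, and choose $z_6,z_5,\dots,z_1$ in that order. Once $z_{i+1},\dots,z_6$ are chosen, there are at most $\aleph_{i-1}$ ways to fill the coordinates below $i$. Each of them excludes only countably many values of the $i$-th coordinate. So we can choose $z_i\in Z_i$ such that no point of $E_i$ ends in $(z_i,\dots,z_6)$. ∎

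**2.7 Proof of conditions (A) and (B) of main claim 2.3**

Let $P=X\times2^\omega$, and let $L\subseteq P$ be a Luzin set of cardinality $\aleph_6$. For $p_0=(c_0,a_0)$ and $p_1=(c_1,a_1)$ in $P$, define $p_0*p_1\in X$ by
$$
(p_0*p_1)(n)=\begin{cases}c_0(n)&\text{if }a_0(n)=a_1(n),\\ c_1(n)&\text{otherwise.}\end{cases}
$$
Fix $s\in[0,1]$ and one of $p_0,p_1$. As a function of the other, $(p_0*p_1)+r_s$ is a product of surjections $\mathbb Z_{n+1}\times2\to\mathbb Z_{n+1}$. It is therefore a continuous open map from $P$ to $X$, so preimages of meager sets are meager. Since $L$ is a Luzin set, we obtain:

$(\dagger)$ *If $s$, a meager set $F\subseteq X$, and one of $p_0,p_1$ are fixed, then only countably many values in $L$ of the other satisfy $(p_0*p_1)+r_s\in F$.*

Consider six-tuples
$$(p_0,p_1,s,q_0,q_1,t)\in L\times L\times[0,1]\times L\times L\times[0,1].$$
Writing $p_i=(c_i,a_i)$ and $q_i=(d_i,b_i)$ for $i<2$, associate with each six-tuple the points
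$$
\begin{aligned}
x&=(p_0*p_1)+r_s,&\qquad u_i&=c_i+r_s,\\
y&=(q_0*q_1)+r_t,& v_i&=d_i+r_t.
\end{aligned}
$$
These always satisfy (A). To obtain (B), we impose six requirements, one for each coordinate.

| Coordinate | Requirement |
|---|---|
| $s$ | $M(u_0,y)$ and $M(u_1,y)$ are meager, and $m_{(x,y)}(\{(x,y)\})=0$. |
| $p_0$ | If $M(u_1,y)$ is meager, then $x\notin M(u_1,y)$. |
| $p_1$ | If $M(u_0,y)$ is meager, then $x\notin M(u_0,y)$. |
| $t$ | $N(v_0,x)$ and $N(v_1,x)$ are meager. |
| $q_0$ | If $N(v_1,x)$ is meager, then $y\notin N(v_1,x)$. |
| $q_1$ | If $N(v_0,x)$ is meager, then $y\notin N(v_0,x)$. |

We check that, with the other five coordinates fixed, each requirement fails for only countably many values of its own coordinate.

As $s$ varies, $c_0$, $c_1$ and $y$ stay fixed, so claim 2.5 handles the first part of its requirement. The second part follows from (c), since $s\mapsto x$ is one-to-one.

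As $p_0$ varies, $u_1$ and $y$ stay fixed. Hence so does the set $M(u_1,y)$, and if it is meager then $(\dagger)$ applies. The same argument works for $p_1$, with $u_0$ in place of $u_1$. The last three rows are handled symmetrically.

By fact 2.6, some six-tuple meets all six requirements. For this tuple we have $m_{(x,y)}(\{(x,y)\})=0$, and also $x\notin M(u_i,y)$ and $y\notin N(v_i,x)$ for $i<2$. This is (B). Main claim 2.3 is proved, and with it the main lemma and theorem 1.2. ∎
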